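\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio=1:1,hscale=0.75]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[From broken bonds to the exponential $p$-Laplacian equation]{From broken bonds to the exponential $p$-Laplacian equation: hydrodynamic limit for $p<2$ and pinning for $p>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marzuola and Weare predicted that a lattice crystal surface with energy $\sum|\nabla h|^p$ and Arrhenius hopping rates converges, under their rough scaling, to a solution of $u_t=\Delta e^{-\Delta_pu}$ for every $p>1$. We show that the answer changes at $p=2$. For $1<p<2$, in every dimension and for all data of finite energy, the rescaled surfaces are tight and every limit is a global weak solution. The limit satisfies the energy inequality, and its latent singularity is confined to the zero set of the adatom density. A weak--strong uniqueness theorem gives convergence in probability as long as a nondegenerate smooth solution exists. For every $p>2$ the prediction is false: the lattice surface obeys a minimum principle which the equation violates.
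\end{abstract}

\keywords{Fourth-order exponential parabolic equation, hydrodynamic limit, latent singularity, weak--strong uniqueness, pinning}
\subjclass[2020]{60K35, 35K65, 35R06, 82C24}
\maketitle

\section{Introduction}

\subsection{Background}
A crystal surface relaxes because atoms leave their sites and diffuse along it. Write the height as $s\cdot x+u(t,x)$, where $s\in\R^d$ is a fixed mean slope and $u$ is a function on $\T=\R^d/\Z^d$. For $p>1$ and an inverse temperature $\beta>0$, consider the surface energy $G(u)=\int_\T W(s+\nabla u)\,dx$, with
\begin{equation}\label{W}
W(z)=\frac\beta p|z|^p\qquad\text{or}\qquad W(z)=\frac\beta p\sum_{i=1}^d|z_i|^p .
\end{equation}
Put $\sigma=\nabla W$. The Gibbs--Thomson relation gives the adatom density $\rho=e^\mu$ in terms of the chemical potential $\mu=\delta G/\delta u$, and Fick's law leads to
\begin{equation}\label{pde}
u_t=\Delta e^{-\dv\sigma(s+\nabla u)},\qquad u(0)=u^0 .
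\end{equation}

For $p=2$, Liu and Xu \cite{LX} constructed global solutions whose exponent is only a measure. Gao, Liu and Lu \cite{GLL} treated that case as a convex gradient flow. They named the singular part of the measure, which the exponential does not see, the latent singularity. Small data are studied in \cite{GM,LS}. For the isotropic energy with $1<p\le2$, Price and Xu \cite{PX} obtained global weak solutions of the Neumann problem; see also \cite{Xu}.

The atomistic justification of \eqref{pde} is a formal limit, suggested by Krug, Dobbs and Majaniemi \cite{KDM} and formulated by Marzuola and Weare \cite{MW}. Let $\T_N=(\Z/N\Z)^d$ and $q=p/(p-1)$. The column over $x$ has integer height $k\cdot x+h_x$, where $h\in\Z^{\T_N}$ and $k=k^N\in\Z^d$ satisfies $N^{1-q}k\to s$. With $Dh_x=(h_{x+e_i}-h_x)_{i\le d}$ and $1_x$ the indicator of the site $x$, define
\begin{equation}\label{model}
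H(h)=\sum_{x\in\T_N}V(k+Dh_x),\qquad r_x(h)=e^{H(h)-H(h-1_x)} .
\end{equation}
The basic choice is $V=W$. The top atom at $x$ jumps to each neighbor at the Arrhenius rate $r_x$. In the \emph{rough scaling} one studies the Markov process $h(t)$ with generator
\begin{equation}\label{gen}
\mathcal Lf(h)=N^{q+2}\sum_x\sum_{y\sim x}r_x(h)\big[f(h-1_x+1_y)-f(h)\big]
\end{equation}
and the profile $u^N(t)=N^{-q}h(t)$. The model of \cite{MW} is, up to a constant time change, the case $k=0$ with $V=W$ the second energy in \eqref{W}. The prediction made there is that $u^N$ converges to a solution of \eqref{pde} for every $p>1$.

This paper concerns the non-quadratic energies. Our main results are as follows.
\begin{itemize}
\item For $1<p<2$, any $d,s,\beta$ and any $u^0\in W^{1,p}(\T)$, the sequence $u^N$ is tight and all its limits are weak solutions of \eqref{pde} (Theorem \ref{thweak}). The microscopic potential $V$ need not be convex.
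\item For $1<p<2$, a nondegenerate smooth solution is the only weak solution with its initial datum, and $u^N$ converges to it in probability (Theorem \ref{thstrong}).
\item For every $p>2$ the prediction fails. This happens for tilted surfaces in all dimensions, and for the periodic model of \cite{MW} in the physical dimensions $d=1,2$ (Theorem \ref{thpin}).
\end{itemize}
We do not prove uniqueness of weak solutions in general, so for $s=0$ the convergence is along subsequences. For $p>2$ we identify the true limit only for a class of data. The quadratic case is not treated here.

\subsection{Formal observations}\label{formal}
Under a local equilibrium weight $\exp(-H+\sum\lambda_xh_x)$, the substitution $h\mapsto h+1_x$ shows that $r_x$ has mean $e^{\lambda_x}$. Since $\mathcal Lh_x$ is a discrete Laplacian of $r$, this suggests \eqref{pde} whatever the value of $p$.

The typical size of a rate, however, depends on $p$. By Taylor expansion,
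\[
\log r_x\approx\frac{\partial H}{\partial h_x}-\frac12\frac{\partial^2H}{\partial h_x^2}.
\]
The first term is the chemical potential. Microscopic slopes have order $N^{q-1}$, so the second term has order $N^{(q-1)(p-2)}=N^{2-q}$. It is harmless for $p<2$. For $p>2$ it is a diverging cost for taking an atom out of a complete layer, and local equilibrium cannot be reached in polynomial time.

Smooth solutions of \eqref{pde} satisfy
\[
\frac d{dt}G(u)=-4\int|\nabla\sqrt\rho|^2\,dx,\qquad\int\log\rho\,dx=0 .
\]
Even with a bound on $\int\rho$, these identities control the negative part of $\mu$ only in $L^1$. We must therefore expect $\mu=\log\rho-\nu$ in the limit, for a measure $\nu\ge0$. To close the equation we have to prove that $\nu$ is singular. This is not automatic, since the density could vanish on many small holes whose contributions add up to a diffuse measure.

\subsection{Overview of the method and related work}
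Hydrodynamic limits for interfaces with real heights and slopes of order one were proved by Funaki and Spohn \cite{FS} and, with conservation of mass, by Nishikawa \cite{Ni} and Savu \cite{Sa}. Those limits are linear in $\mu$. The closest work on the rough scaling is by Katsevich \cite{Ka}, who analyzes local equilibrium for $d=1$, $p=2$ under hypotheses checked numerically.

We start from the entropy production bound of Guo, Papanicolaou and Varadhan \cite{GPV,KL} and add three steps. First, a Sobolev inequality for the position of the hopping atom makes the unbounded rates uniformly integrable. This is a microscopic counterpart of the test by $\sqrt\rho$ in \cite{PX}. Second, we iterate an approximate Georgii--Nguyen--Zessin identity \cite{NZ} to add or remove a whole layer over a box. This yields the Gibbs--Thomson relation without any classification of Gibbs states. Third, we observe the surface through independent noise and obtain an adatom density whose square root is bounded in $H^1$ on the lattice. This test function locates the latent singularity.

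Section \ref{s2} carries out these steps. Section \ref{s3} proves weak--strong uniqueness by the relative energy method \cite{Da}. Section \ref{s4} treats $p>2$ by lattice barriers.

\section{Entropy approach and weak solution}\label{s2}

\subsection{Preliminaries}
Fix $T>0$, and let $j_\ep$ be a standard even mollifier. For a finite measure $\nu\ge0$ and a bounded function $\ph$ on $\T$, put $\nu[\ph]=\lim_{\ep\to0}\int j_\ep*\ph\,d\nu$ when the limit exists. For continuous $\ph$ this is the usual integral.

\begin{defn}\label{defweak}
A function $u\in W^{1,p}(\T)$ is \emph{admissible} if $-\dv\sigma(s+\nabla u)$ is a finite measure whose Lebesgue decomposition
\begin{equation}\label{decomp}
-\dv\sigma(s+\nabla u)=\log\rho\,dx-\nu
\end{equation}
satisfies $\nu\ge0$, $\sqrt\rho\in H^1(\T)$ and $\nu[\sqrt\rho\wedge1]=0$.

A \emph{weak solution} of \eqref{pde} is a curve $u\in C([0,T];L^p)$ with $u(0)=u^0$, admissible for a.e.\ $t$, such that $\sqrt\rho\in L^2(0,T;H^1)$, $u_t=\Delta\rho$ in distributions, and
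\begin{equation}\label{energy}
G(u(t))+4\int_0^t\|\nabla\sqrt\rho\|_2^2\le G(u^0)\qquad\text{for all }t\in[0,T].
\end{equation}
\end{defn}

The measure $\nu$ is the latent singularity of \cite{GLL}. The condition $\nu[\sqrt\rho\wedge1]=0$ says that it is carried by the zero set of $\rho$.

In Sections \ref{s2} and \ref{s3} we assume $1<p<2$, so that $\sigma(s+\nabla u)\in L^q\subset L^2$. Suppose \eqref{decomp} holds with $\log\rho\in L^1$ and $\nu\ge0$, singular or not. Mollification gives
\begin{equation}\label{nu}
\nu[\ph]=\int\ph\log\rho-\int\sigma(s+\nabla u)\cdot\nabla\ph\qquad\text{for }\ph\in H^1\cap L^\infty ,
\end{equation}
and this is a positive linear functional of $\ph$.

We allow any nonnegative potential $V\in C^1(\R^d)$ such that
\begin{equation}\label{V}
|\nabla V(z)-\sigma(z)|=o(|z|^{p-1})\ \text{ as }|z|\to\infty,\qquad\sup_{|z-z'|\le1}|\nabla V(z)-\nabla V(z')|<\infty .
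\end{equation}
Since $p<2$, this includes $V=W$. Constants $c,C>0$ are independent of $N$.

A lattice function $f$ is identified with the step function equal to $f_x$ on $N^{-1}(x+[0,1)^d)$, and $\av f$ is its average. Continuous test functions are sampled at the points $x/N$. We write $\nabla^N=ND$, and $\Delta^N$ for the corresponding Laplacian. By multilinear interpolation, the Sobolev, Rellich and Morrey theorems hold for $\nabla^N$ uniformly in $N$. Block averages are
\[
f^{(\ell)}_x=\ell^{-d}\sum_{y\in\Lambda_\ell}f_{x+y},\qquad\Lambda_\ell=\{0,\dots,\ell-1\}^d .
\]
For a configuration $h$ put
\[
z^N=N^{1-q}(k+Dh),\quad\sigma^N=N^{-1}\nabla V(k+Dh),\quad G_N=N^{-d-q}H,\quad m_x=\partial H/\partial h_x .
\]
Then
\begin{equation}\label{parts}
\av{m\ph}=\av{\sigma^N\cdot\nabla^N\ph}\qquad\text{for every lattice function }\ph .
\end{equation}
The first condition in \eqref{V} gives, uniformly in $h$,
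\begin{equation}\label{scale}
G_N=\av{W(z^N)}+o(1)(1+\|z^N\|_p^p),\qquad\|\sigma^N-\sigma(z^N)\|_q=o(1)(1+\|z^N\|_p^{p-1}).
\end{equation}
The second gives, for every $\xi:\T_N\to\{-1,0,1\}$,
\begin{equation}\label{taylor}
\Big|H(h+\xi)-H(h)-\sum_xm_x(h)\xi_x\Big|\le C\,\#\{x:D\xi_x\ne0\},
\end{equation}
\begin{equation}\label{local}
|\log r_x(h)-m_x(h)|\le C,\qquad|m_x^{(\ell)}(h+\xi)-m_x^{(\ell)}(h)|\le C/\ell\quad(\ell\ge1).
\end{equation}
The last bound uses \eqref{parts} and the fact that $D1_{\Lambda_\ell}$ is supported on $O(\ell^{d-1})$ sites.

The initial configuration $h^0=h^{0,N}$ is deterministic and \emph{well prepared}: $N^{-q}h^0\to u^0$ in $L^p$ and $G_N(h^0)\to G(u^0)$. Such data exist for every $u^0\in W^{1,p}$. Indeed, if $\Pi_N$ denotes averaging over cells, then $\nabla^N\Pi_Nu^0\to\nabla u^0$ in $L^p$, so one can take $h^0=\lfloor N^q\Pi_Nu^0\rfloor$.

\subsection{A priori estimates}
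Sums over $h$ will run over configurations with the mass of $h^0$, and sums over $\eta$ over those with one atom fewer. A configuration of given mass is determined by its increments along a spanning tree, and $V(z)\ge c\sum|z_i|^p-C$. Hence, for every $\ep>0$,
\begin{equation}\label{count}
\sum_he^{-\ep H(h)}+\sum_\eta e^{-\ep H(\eta)}\le C_\ep^{N^d}.
\end{equation}
The identity $e^{-H(\eta+1_x)}r_x(\eta+1_x)=e^{-H(\eta)}$ gives detailed balance for $\pi=e^{-H}/Z$, where $Z=\sum_he^{-H(h)}$. It also shows that the total jump rate is $\pi$-integrable. So the irreducible jump chain is positive recurrent, and the process is nonexplosive and reversible.

Let $P_t$ be the law of $h(t)$, and define the flux $F_t(\eta,x)=P_t(\eta+1_x)\,r_x(\eta+1_x)$. Thus
\begin{equation}\label{flux}
\sum_\eta F_t(\eta,x)g(\eta)=\E\big[r_x(h(t))\,g(h(t)-1_x)\big].
\end{equation}

\begin{lem}\label{apriori}
Let $C_*=2G(u^0)+2$. For large $N$ and all $t,x$,
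\begin{equation}\label{dirichlet}
\int_0^T\sum_\eta\big\|\nabla^N\sqrt{F_t(\eta,\cdot)}\big\|_2^2\,dt\le C,\qquad\sum_{G_N(\eta)>C_*}F_t(\eta,x)\le e^{-N^{d+q}/2}.
\end{equation}
Moreover, $\sup_{t\le T}\|z^N(h(t))\|_p\le C$ with probability tending to one. These statements also hold for $V=W$ and $p>2$.
\end{lem}

\begin{proof}
The density $f_t=P_t/\pi$ is bounded and solves $\partial_tf=\mathcal Lf$. Its initial entropy is $H(h^0)+\log Z\le CN^{d+q}$. Differentiate $\sum\pi(f_t+\delta)\log(f_t+\delta)$ and integrate in time; all sums converge absolutely because the total rate is $\pi$-integrable. Letting $\delta\to0$ gives
\[
N^{q+2}\int_0^T\sum_\eta\sum_{x,i}\big(F_t(\eta,x+e_i)-F_t(\eta,x)\big)\log\frac{F_t(\eta,x+e_i)}{F_t(\eta,x)}\,dt\le CN^{d+q}.
\]
Since $(a-b)\log(a/b)\ge4(\sqrt a-\sqrt b)^2$, the first bound follows.

Reversibility gives $P_t(h)\le e^{H(h^0)-H(h)}$, that is, $F_t(\eta,x)\le e^{H(h^0)-H(\eta)}$. Now \eqref{count} with $\ep=1/2$ gives the second bound. Consequently the expected number of jumps $\eta+1_x\to\eta+1_y$ with $G_N(\eta)>C_*$ before time $T$ tends to zero. If no such jump occurs, \eqref{scale} bounds $\|z^N\|_p$ along the whole path.
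\end{proof}

\subsection{Uniform integrability of the jump rates}
Let $\tau$ be uniform on $[0,T]$ and independent of the process. Unless another argument is shown, $h,r,m,F$ are now evaluated at time $\tau$.

\begin{lem}\label{sob}
There is $\gamma=\gamma(d)\in(0,1)$ such that, if $f\ge0$, $\|f\|_2=1$ and $\|\nabla^Nf\|_2^2\le K$, then for every set $B$
\[
\av{f^21_B}\le C_K\av{1_B}^\gamma,\qquad\av{f^2\wedge1}\ge c_K,\qquad\|\nabla^N(f^2\wedge1)\|_2\le2\sqrt K .
\]
The same holds on $\T$ with $\nabla$ in place of $\nabla^N$.
\end{lem}

\begin{proof}
The first bound follows from the Sobolev and H\"older inequalities. With $B=\{f>1\}$ it gives $1\le\av{f^2\wedge1}+C_K\av{f^2\wedge1}^\gamma$, hence the second. The third holds because $a\mapsto a^2\wedge1$ is $2$-Lipschitz.
\end{proof}

\begin{prop}\label{UI}
We have $\limsup_N\E\av r<\infty$ and $\lim_{A\to\infty}\limsup_N\E\av{r1_{\{r>A\}}}=0$.
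\end{prop}

\begin{proof}
We claim that for each $K\ge1$ there is $\lambda_K$ such that
\begin{equation}\label{key}
\av{F1_B}\le K^{-1}\|\nabla^N\sqrt F\|_2^2+C_K\av{1_B}^\gamma\,\av{F\,(\lambda_K-m(\eta))^+}
\end{equation}
for all $\eta$ with $G_N(\eta)\le C_*$, all lattice functions $F\ge0$ and all sets $B$. We may assume $\av F=1$ and $\|\nabla^N\sqrt F\|_2^2\le K$. Put $\ph=F\wedge1$. By \eqref{scale} and $q>2$ we have $\|\sigma^N(\eta)\|_2\le C$. So \eqref{parts} and Lemma \ref{sob} give $\av{m(\eta)\ph}\le C\sqrt K$ and $\av\ph\ge c_K$. For large $\lambda_K$, therefore,
\[
1\le\av{(\lambda_K-m(\eta))\ph}\le\av{F(\lambda_K-m(\eta))^+}.
\]
Since $\av{F1_B}\le C_K\av{1_B}^\gamma$, this proves \eqref{key}.

Apply \eqref{key} to $F_\tau(\eta,\cdot)$, sum over $\eta$, and use \eqref{flux} and \eqref{dirichlet}. The factor produced by \eqref{flux} in the last term is bounded: by \eqref{local},
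\[
r_y(h)\big(\lambda_K-m_y(h-1_y)\big)^+\le C_K .
\]
The choice $B=\T_N$ gives $\E\av r\le C$ for large $N$. The choice $B=\{m(\eta)>A\}$ gives
\[
\E\av{r1_{\{m>A+C\}}}\le\frac CK+C_K\,\E\big[\av{1_{\{m>A-C\}}}^\gamma\big]+o(1)\le\frac CK+C_Ke^{-\gamma A}+o(1),
\]
by the Jensen and Markov inequalities. Let $N$, $A$ and $K$ tend to infinity in this order.
\end{proof}

\subsection{The Gibbs--Thomson relation}
Let $R^\ep=r^{(\lceil\ep N\rceil)}$ be the average rate over a macroscopic box.

\begin{prop}\label{GT}
$\displaystyle\lim_{\ell\to\infty}\limsup_{\ep\to0}\limsup_{N\to\infty}\E\big\|R^\ep-\exp m^{(\ell)}\big\|_1=0$.
\end{prop}

\begin{proof}
Translate $h$ by an independent uniform site. We must estimate $\E|R-e^{\bar m}|$, where $R=R^\ep_0$ and $\bar m=m_0^{(\ell)}$. Fix $\ell$, and put $\Lambda=\Lambda_\ell$ and $n=\ell^d$. In this proof $o(1)$ refers to $N\to\infty$ followed by $\ep\to0$.

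\emph{Step 1. One atom.} Let $y,y'\in\Lambda_{\lceil\ep N\rceil}$ and $|g|\le1$. By \eqref{flux}, Cauchy--Schwarz, \eqref{dirichlet} and Proposition \ref{UI},
\begin{equation}\label{move}
\big|\E[r_yg(h-1_y)]-\E[r_{y'}g(h-1_{y'})]\big|\le\E\sum_\eta\|F(\eta,\cdot+y)-F(\eta,\cdot+y')\|_1\le C\ep .
\end{equation}
Call $g=g_N$ \emph{local} if it is bounded uniformly in $N$ and depends on the heights in a fixed finite set. Apply \eqref{move} to $\chi(R)g$, with $g$ local and $\chi$ bounded and Lipschitz. By \eqref{local},
\[
|R(h-1_{y'})-R(h)|\le C(\ep N)^{-d}\sum_{|x-y'|_\infty\le1}r_x .
\]
The mean of the right side tends to zero uniformly in $y'$. By Proposition \ref{UI} we may thus replace $\chi(R(h-1_{y'}))$ by $\chi(R(h))$, and likewise for $y$. Also $g(h-1_{y'})=g(h)$ for all but boundedly many $y'$. Averaging over $y'$ yields
\begin{equation}\label{GNZ}
\E[\chi(R)\,r_y\,g(h-1_y)]=\E[\chi(R)\,R\,g(h)]+o(1)\qquad(y\in\Lambda).
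\end{equation}

\emph{Step 2. One layer.} Let $\mathcal B_A=\{\max_\Lambda|m_y|\le A\}$, and consider the local functions that vanish outside some fixed $\mathcal B_A$. By \eqref{local}, for $y\in\Lambda$ the map $\mathcal S_yg(h)=e^{H(h)-H(h-1_y)}g(h-1_y)$ is a bijection of this class. The product $\mathcal S=\prod_{y\in\Lambda}\mathcal S_y$ satisfies
\[
\mathcal S^{\pm1}g(h)=e^{H(h)-H(h\mp1_\Lambda)}g(h\mp1_\Lambda).
\]
Let $\chi\in C_c^1(0,\infty)$ with $0\le\chi\le1$. Applying \eqref{GNZ} $n$ times, with $\chi$ multiplied by powers of $R$, gives
\[
\E[\chi(R)R^{\mp n}\mathcal S^{\pm1}g]=\E[\chi(R)g]+o(1).
\]
Take $g(h)=1_{\mathcal B_A}(h\pm1_\Lambda)$. By \eqref{taylor}, $H(h)-H(h\mp1_\Lambda)=\pm n\bar m+O(n/\ell)$. Hence
\begin{equation}\label{expm}
\E\big[\chi(R)1_{\mathcal B_A}e^{\pm n(\bar m-\log R)}\big]\le e^{Cn/\ell}+o(1),
\end{equation}
with $C$ independent of $A$.

To remove $\mathcal B_A$, note that $\PP(m_y>A)\le Ce^{-A}$, while \eqref{GNZ} gives
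\[
\E[\chi(R)1_{\{m_y<-A\}}]=\E\big[\chi(R)R^{-1}r_y1_{\{m_y(h-1_y)<-A\}}\big]+o(1)\le C_\chi e^{-A}+o(1).
\]
Use Markov's inequality in \eqref{expm} and let $A\to\infty$ with $\ell$ fixed. We obtain
\begin{equation}\label{conc}
\E\big[\chi(R)1_{\{|\bar m-\log R|>\ell^{-1/2}\}}\big]\le2e^{n(C/\ell-\ell^{-1/2})}+o(1).
\end{equation}
The first term on the right tends to zero as $\ell\to\infty$.

\emph{Step 3. Small and large densities.} Jensen's inequality gives $e^{\bar m}\le Cr_0^{(\ell)}$. So $e^{\bar m}$ and $R$ are uniformly integrable in the sense of Proposition \ref{UI}, uniformly in $\ell$ and $\ep$. By \eqref{conc}, the event $\{\delta\le R\le1/\delta\}$ contributes nothing to the limit. The event $\{R>1/\delta\}$ has probability at most $C\delta$. Finally, use \eqref{GNZ} with $g=1$ and $1_{[0,\delta]}\le\chi\le1_{[0,2\delta]}$ to get $\E[(R+e^{\bar m})1_{\{R<\delta\}}]\le C\delta+o(1)$. Let $\delta\to0$.
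\end{proof}

\subsection{Compactness}
Let $\mathbb D$ be the Skorokhod space $D([0,T];L^p(\T))$. Convergence in $\mathbb D$ to a continuous path is uniform.

\begin{lem}\label{tight}
The laws of $u^N$ are tight in $\mathbb D$, and all limits have continuous paths. For smooth $\ph$,
\begin{equation}\label{mart}
\sup_{t\le T}\Big|\av{(u^N(t)-u^N(0))\ph}-\int_0^t\av{r(h(t'))\Delta^N\ph}\,dt'\Big|\to0\quad\text{in probability}.
\end{equation}
\end{lem}

\begin{proof}
The expression inside the absolute value is a martingale with expected quadratic variation at most $C_\ph N^{-d-q}\E\av r$. This proves \eqref{mart}. By Proposition \ref{UI}, the processes $\av{u^N\ph}$ are then asymptotically equicontinuous in probability. By Lemma \ref{apriori}, conservation of mass and Rellich's theorem, $u^N$ stays in a fixed compact subset of $L^p$ with probability tending to one. On this set, smooth test functions induce the same uniform structure as the norm. The lemma follows.
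\end{proof}

The next lemma is a lattice version of the truncation argument of Boccardo and Murat \cite{BM}. It uses the strict inequality $q>2$.

\begin{lem}\label{strongconv}
Consider deterministic configurations with $N^{-q}h^N\to u$ in $L^p$ and $\|z^N\|_p+\|m\|_1$ bounded. Then $\sigma^N\to\sigma(s+\nabla u)$ in $L^2$.
\end{lem}

\begin{proof}
We have $u\in W^{1,p}$. Put $w=N^{-q}h^N-\Pi_Nu$ and $\bar z^N=z^N-\nabla^Nw$. Then $w\to0$ and $\bar z^N\to s+\nabla u$ in $L^p$. Let $\Theta$ be smooth, with $0\le\Theta'\le1$, $\Theta'$ compactly supported, and $\Theta(a)=a$ on $[-1,1]$. With $b_j=2^j|\nabla^Nw|/N$, Taylor's formula for $b_j\le1$ and boundedness of $\Theta$ for $b_j>1$ give
\[
\big|\nabla^N[2^{-j}\Theta(2^jw)]-\Theta'(2^jw)1_{\{b_j\le1\}}\nabla^Nw\big|\le C(b_j\wedge b_j^{-1})|\nabla^Nw| .
\]
The sum of $b_j\wedge b_j^{-1}$ over $j$ is at most $4$. Thus $\ph=J^{-1}\sum_{j=J+1}^{2J}2^{-j}\Theta(2^jw)$ satisfies
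\[
\|\ph\|_\infty\le C2^{-J},\qquad|\nabla^N\ph-a\nabla^Nw|\le CJ^{-1}|\nabla^Nw|,
\]
where $0\le a\le1$ and, for fixed $J$, $a=1$ outside a set of measure $o(1)$. Moreover $\nabla^N\ph\rightharpoonup0$ in $L^p$, while $\sigma(\bar z^N)$ converges in $L^q$. From \eqref{parts} and \eqref{scale},
\[
\limsup_N\av{a\,(\sigma(z^N)-\sigma(\bar z^N))\cdot(z^N-\bar z^N)}\le C/J .
\]
Since $J$ is arbitrary and $W$ is strictly convex, $z^N-\bar z^N\to0$ in measure. So $\sigma^N\to\sigma(s+\nabla u)$ in measure, and the bound in $L^q$ gives convergence in $L^2$.
\end{proof}

\subsection{Identification of the latent singularity}
Write $r^N$ for the measure $r(h(t))\,dx\,dt$ on $[0,T]\times\T$. Spaces of measures carry the weak topology.

\begin{prop}\label{ident}
Suppose $u^N\to u$ in law along a subsequence. Almost surely, for a.e.\ $t$, the Lebesgue decomposition \eqref{decomp} of $u(t)$ exists with $\nu\ge0$, and $u(t)$ is admissible provided $\sqrt{\rho(t)}\in H^1$. Moreover, $\rho$ is integrable on $[0,T]\times\T$ and $(u^N,r^N)\to(u,\rho\,dx\,dt)$ in law.
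\end{prop}

\begin{proof}
\emph{Step 1. A regular microscopic density.} Let $\zeta_x$ be independent and uniform on $\{0,1\}$, independent of everything else, and put $\tilde h=h+\zeta$. Given $\tau$, let $\tilde P$ be the law of $\tilde h$, and define
\[
\tilde F(\omega,x)=\sum_\eta F(\eta,x)\,\PP(\zeta=\omega-\eta),\qquad\psi^N_x=\big(\tilde F(\tilde h,x)/\tilde P(\tilde h)\big)^{1/2}.
\]
The function $(a,b)\mapsto(\sqrt a-\sqrt b)^2$ is convex and homogeneous of degree one. So \eqref{dirichlet} and \eqref{flux} give, for $g\ge0$,
\begin{equation}\label{psi1}
\E\|\nabla^N\psi^N\|_2^2\le C,\qquad\E[(\psi_x^N)^2g(\tilde h)]\le\E[r_x\,g(h-1_x+\zeta)].
\end{equation}
Furthermore $\tilde F(\omega,x)=\E[r_x1_{\{h-1_x+\zeta=\omega\}}\mid\tau]$. Keeping only the event $\zeta_x=1$ and flipping that bit, we find
\begin{equation}\label{psi2}
(\psi_x^N)^2\ge\E[r_x(1-\zeta_x)\mid\tau,\tilde h].
\end{equation}

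Fix a continuous $\ph\ge0$. Truncating $r$ and computing a variance in $\zeta$ shows that $\av{\ph r(1-\zeta)}-\frac12\av{\ph r}\to0$ in $L^1(\PP)$. By Proposition \ref{GT} and \eqref{local},
\[
\lim_\ell\limsup_N\E\big|\av{\ph r}-\av{\ph\exp m^{(\ell)}(\tilde h)}\big|=0 .
\]
Thus $\av{\ph r}$ is asymptotically a function of $\tilde h$, and \eqref{psi2} implies
\begin{equation}\label{psi3}
\E\big(\tfrac12\av{\ph r}-\av{\ph(\psi^N)^2}\big)^+\to0 .
\end{equation}

\emph{Step 2. Passage to the limit.} The vector $(u^N,\tau,r\,dx,\psi^N,\|\nabla^N\psi^N\|_2,\|z^N\|_p)$ is tight, with $\psi^N$ regarded as an element of $L^2$. Take a further subsequence and a Skorokhod representation in which it converges almost surely. Call the first four limits $u,\tau,\varrho,\psi$. Then $\tau$ is uniform and independent of $u$, $\psi\in H^1$, and $\nabla^N\psi^N\rightharpoonup\nabla\psi$ in $L^2$. Since $\av m=0$, we have $\|m\|_1=2\av{m^+}\le C\av r$. Lemma \ref{strongconv} therefore gives, almost surely,
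\begin{equation}\label{sig}
\sigma^N\to\sigma_\tau:=\sigma(s+\nabla u(\tau))\quad\text{in }L^2 .
\end{equation}

Let $\varrho^\ep(x)=\ep^{-d}\varrho(x+[0,\ep)^d)$. Then $R^\ep\to\varrho^\ep$ almost everywhere, and in $L^1(\PP\otimes dx)$ by Proposition \ref{UI}. The singular part of $\varrho$ satisfies
\[
\E\varrho_\perp(\T)\le\liminf_{\ep\to0}\E\int(\varrho^\ep-A)^+\le\limsup_N\E\av{(r-A)^+}
\]
for every $A$, so it vanishes. Hence $\varrho^\ep\to\varrho$ in $L^1(\PP\otimes dx)$, and \eqref{psi3} gives $\psi^2\ge\varrho/2$. Put $L_A=(\log\varrho)\vee(-A)$. The truncated logarithm is Lipschitz, so Proposition \ref{GT} yields
\begin{equation}\label{LA}
\lim_\ell\limsup_N\E\|m^{(\ell)}\vee(-A)-L_A\|_1=0 .
\end{equation}

For smooth $\ph\ge0$ and fixed $\ell$, \eqref{parts} and \eqref{sig} give $\av{m^{(\ell)}\ph}\to\int\sigma_\tau\cdot\nabla\ph$. By \eqref{LA} this limit is at most $\int\ph L_A$. Taking $\ph=1$ and $A\to\infty$ shows that $\log\varrho\in L^1$. Taking general $\ph$ shows that $\nu:=\log\varrho+\dv\sigma_\tau$ is a nonnegative measure.

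\emph{Step 3. The defect is singular.} Let $\theta^N=\psi^N\wedge1$ and $\theta=\psi\wedge1$. By \eqref{parts} and \eqref{sig},
\[
\av{m\theta^N}\to\int\sigma_\tau\cdot\nabla\theta .
\]
Write $m=m_A-(m+A)^-$, where $m_A=m\vee(-A)$. By \eqref{psi1} and \eqref{local},
\begin{equation}\label{neg}
\big(\E\av{\theta^N(m+A)^-}\big)^2\le\E\av{r\,[(m+A-C)^-]^2}\le Ce^{-A}.
\end{equation}
Next, $\|m_A\|_2^2\le A^2+C\av r$. A shift by a vector of $\Lambda_\ell$ changes $\theta^N$ by at most $C\ell N^{-1}\|\nabla^N\psi^N\|_2$ in $L^2$. So, almost surely,
\[
\av{\theta^Nm_A}=\av{\theta^N(m_A)^{(\ell)}}+o(1)\ge\av{\theta^N(m^{(\ell)}\vee(-A))}+o(1).
\]
Combine this with \eqref{LA}, \eqref{neg} and Fatou's lemma. By \eqref{nu},
\[
\E\,\nu[\theta]\le\E\Big(\int\theta L_A-\int\sigma_\tau\cdot\nabla\theta\Big)^+\le Ce^{-A/2}.
\]
Thus $\nu[\theta]=0$. We have $\theta\ge\frac12(\sqrt\varrho\wedge1)>0$ a.e., so Fatou's lemma applied to $j_\ep*\theta$ shows that $\nu$ has no absolutely continuous part. Therefore $\varrho=\rho(\tau)$ is the density defined from $u(\tau)$ by \eqref{decomp}. If $\sqrt\varrho\in H^1$, positivity of \eqref{nu} gives $\nu[\sqrt\varrho\wedge1]=0$. By Fubini's theorem these conclusions hold almost surely for a.e.\ $t$, and $\E\iint\rho<\infty$.

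\emph{Step 4. Integration in time.} Let $\ph\in C([0,T]\times\T)$. By Step 3, $\int\ph(\tau)\varrho$ is an integrable Borel function of $(\tau,u(\tau))$. Approximate it within $\delta$ in $L^1(\PP)$ by $\Phi(\tau,u(\tau))$, with $\Phi$ bounded and continuous on $[0,T]\times L^p$. Uniform integrability gives
\[
\limsup_N\E\big|\av{\ph(\tau)r}-\Phi(\tau,u^N(\tau))\big|\le\delta .
\]
On the original probability space, $\int\ph\,dr^N$ is thus asymptotically within $T\delta$ in $L^1(\PP)$ of $\int_0^T\Phi(t,u^N(t))\,dt$. The latter is a continuous functional of the path. Letting $\delta\to0$, for any finite family of functions $\ph$, proves the joint convergence.
\end{proof}

\subsection{Convergence to weak solutions}
It remains to pass to the limit in the equation and in the energy. For the energy we use the known relation between reversibility, large deviations and dissipation; see \cite{MPR}.

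\begin{thm}\label{thweak}
Let $1<p<2$, $d\ge1$ and $s\in\R^d$. Let $V$ satisfy \eqref{V} for either energy in \eqref{W}, and let the initial data be well prepared for $u^0\in W^{1,p}(\T)$. For every $T>0$ the laws of $(u^N,r^N)$ are tight. Every limit has the form $(u,\rho\,dx\,dt)$, where almost surely $u$ is a weak solution of \eqref{pde} in the sense of Definition \ref{defweak} and $\rho$ is its density in \eqref{decomp}.
\end{thm}

\begin{proof}
Lemma \ref{tight} and Proposition \ref{ident} give tightness, the form of the limit, $u(0)=u^0$ and $u_t=\Delta\rho$. We only need \eqref{energy}, which also gives $\sqrt\rho\in L^2(0,T;H^1)$ and hence admissibility.

Fix $t\le T$ and a smooth function $\ph$ of time and space. Set
\[
I^N=\av{u^N\ph}\Big|_0^t-\int_0^t\av{u^N\partial_t\ph},\qquad Q^N=\int_0^t\av{r\,e^{-\ph}\Delta^Ne^\ph},
\]
where the integrands are evaluated along the path. The quantity $N^{d+q}I^N$ is the sum of $\ph_y-\ph_x$ over the jumps $x\to y$. Therefore $\exp(N^{d+q}(I^N-Q^N))$ is a positive local martingale in $t$, and it has mean at most one from any initial state.

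Reversing time in both the path and $\ph$ changes the sign of $I^N$ and preserves $Q^N$. By reversibility, for every $h$,
\[
\E\big[e^{-N^{d+q}(I^N+Q^N)}1_{\{h(t)=h\}}\big]\le e^{H(h^0)-H(h)} .
\]
Multiply by $e^{(1-\ep)H(h)-H(h^0)}$, sum over $h$, and use \eqref{count} and Markov's inequality. With probability tending to one,
\[
(1-\ep)G_N(h(t))-I^N-Q^N\le G_N(h^0)+\ep .
\]
Pass to the limit, using \eqref{scale} and convexity of $W$ for the energy, and let $\ep\to0$. Almost surely,
\begin{equation}\label{dual}
G(u(t))-\int_0^t\!\!\int\rho\,(2\Delta\ph+|\nabla\ph|^2)\le G(u^0).
\end{equation}
By separability and lower semicontinuity this holds for all $t$ and $\ph$ simultaneously. By dominated convergence it extends to bounded measurable $\ph:[0,T]\to C^3(\T)$.

Let $\rho_\ep=j_\ep*\rho$ and $g=\log(\rho_\ep+\ep)$. Choose $\ph=j_\ep*g$ at times when $\int\rho\le1/\ep$, and $\ph=0$ otherwise. At the former times, Jensen's inequality gives
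\[
-\int\rho(2\Delta\ph+|\nabla\ph|^2)\ge-\int\rho_\ep(2\Delta g+|\nabla g|^2)\ge4\big\|\nabla\sqrt{\rho_\ep+\ep}\big\|_2^2 .
\]
Let $\ep\to0$ in \eqref{dual}. Lower semicontinuity and Fatou's lemma give \eqref{energy}.
\end{proof}

\section{Strong solution}\label{s3}

\subsection{Relative energy}
Let $\mathcal O=\{z\ne0\}$ for the first energy in \eqref{W}, and $\mathcal O=\{z:z_i\ne0\text{ for all }i\}$ for the second. On $\mathcal O$ the function $W$ is smooth and $\nabla^2W>0$.

\begin{defn}
A \emph{strong solution} is a solution $v\in C^\infty([0,T]\times\T)$ of \eqref{pde} such that $s+\nabla v\in\mathcal O$ everywhere.
\end{defn}

Every smooth $u^0$ with $s+\nabla u^0\in\mathcal O$ has a strong solution for some $T>0$. Indeed, \eqref{pde} is then quasilinear with smooth coefficients, and its principal part $-e^\mu\sum W_{ij}\partial_{ij}\Delta$ is minus a product of two elliptic second order operators. Such equations on closed manifolds have short-time smooth solutions for smooth data \cite{MM}.

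Let $v$ be a strong solution and $u$ a weak solution, with $\rho,\nu$ as in \eqref{decomp}. Put
\[
z=s+\nabla u,\quad\bar z=s+\nabla v,\quad\bar\mu=-\dv\sigma(\bar z),\quad g=\sqrt\rho\,e^{-\bar\mu/2},\quad\Sigma=\sigma(z)-\sigma(\bar z),
\]
and define
\[
\cE=\int\big[W(z)-W(\bar z)-\sigma(\bar z)\cdot(z-\bar z)\big]=G(u)-G(v)-\int\bar\mu(u-v).
\]
Constants may now depend on $v$ and $G(u(0))$. By \eqref{energy}, $\cE$ is bounded in time. As $\bar z$ ranges over a compact subset of $\mathcal O$, the first integrand is at least $c\min(|z-\bar z|^2,|z-\bar z|^p)$. Since $2(p-1)\le p$, it follows that
\begin{equation}\label{breg}
\|\Sigma\|_2^2+\|\Sigma-\nabla^2W(\bar z)(z-\bar z)\|_1\le C\cE .
\end{equation}
At admissible times, \eqref{nu} reads
\begin{equation}\label{diff}
\int\Sigma\cdot\nabla\ph=\int\ph\log g^2-\nu[\ph]\qquad(\ph\in H^1\cap L^\infty),
\end{equation}
and $\nu[\ph]=0$ whenever $0\le\ph\le Cg$.

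\begin{lem}\label{interp}
For every $\ep>0$ and every admissible time,
\[
Y:=\int(g^2-1-\log g^2)+\nu(\T)\le\ep\|\nabla g\|_2^2+C_\ep\cE .
\]
\end{lem}

\begin{proof}
Let $\ph=(g\wedge2)-1$ and $f=(g-2)^+$. Pointwise, $g^2-1-\log g^2\le C\ph\log g^2+Cf^2$. Since $\nu[\ph]=-\nu(\T)$, \eqref{diff} and \eqref{breg} give
\[
Y\le C\sqrt\cE\,\|\nabla g\|_2+Ca^2,\qquad a:=\|f\|_2 .
\]
It suffices to show that $a^2\le K^{-1}\|\nabla g\|_2^2+C_K\cE$ for every $K\ge1$.

Suppose $a^2>K^{-1}\|\nabla g\|_2^2$. Lemma \ref{sob} applies to $f/a$. Thus $\ph_1=(f/a)^2\wedge1$ is at least $c_K/2$ on a set of measure at least $c_K/2$. It vanishes where $g\le2$, so $\nu[\ph_1]=0$. By \eqref{diff},
\[
\tfrac12c_K^2\log\big(2+a\sqrt{c_K/2}\big)\le\int\ph_1\log g^2\le C\sqrt{K\cE}.
\]
This bounds $\cE$ below by a positive constant depending on $K$. Since $\cE$ is bounded, it also bounds $a$ above. Hence $a^2\le C_K\cE$.
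\end{proof}

\subsection{Convergence to the strong solution}

\begin{thm}\label{thstrong}
Let $1<p<2$, and let $v$ be a strong solution on $[0,T]$. Every weak solution satisfies $\cE(t)\le e^{Ct}\cE(0)$. In particular, $v$ is the only weak solution with datum $v(0)$. Under the hypotheses of Theorem \ref{thweak} with $u^0=v(0)$,
\[
\sup_{t\le T}\|u^N(t)-v(t)\|_p\to0\qquad\text{and}\qquad r^N\to e^{-\dv\sigma(s+\nabla v)}\,dx\,dt
\]
in probability.
\end{thm}

\begin{proof}
The equation $u_t=\Delta\rho$ gives
\[
\frac d{dt}\Big(G(v)+\int\bar\mu(u-v)\Big)=\int\rho\Delta\bar\mu+\int\bar\mu_t(u-v).
\]
By \eqref{breg} and \eqref{diff},
\[
\int\bar\mu_t(u-v)=\int\nabla^2W(\bar z)(z-\bar z)\cdot\nabla v_t=\int v_t\log g^2-\int v_t\,d\nu+O(\cE).
\]
Substitute $\sqrt\rho=ge^{\bar\mu/2}$, integrate by parts and use $v_t=\Delta e^{\bar\mu}$ to get
\[
4\|\nabla\sqrt\rho\|_2^2+\int\rho\Delta\bar\mu=4\int e^{\bar\mu}|\nabla g|^2-\int g^2v_t .
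\]
Combining these identities with \eqref{energy} and $\int v_t=0$, we obtain
\[
\cE(t)\le\cE(0)+\int_0^t\Big(-4\int e^{\bar\mu}|\nabla g|^2+\|v_t\|_\infty Y+C\cE\Big).
\]
Lemma \ref{interp} and Gronwall's inequality give the estimate. If $u(0)=v(0)$, then $\nabla u=\nabla v$, and $u=v$ by conservation of mass. Theorem \ref{thweak} now gives the convergence.
\end{proof}

\section{Pinning for $p>2$}\label{s4}

\subsection{Lattice barriers}
In this section $p>2$, so $q<2$. We take the potential of \cite{MW},
\[
V(z)=W(z)=\sum_iW_1(z_i),\qquad W_1(a)=\frac\beta p|a|^p .
\]
We let $u^0\in C^1(\T)$ and $h^0_x=\lfloor N^qu^0(x/N)\rfloor$, which is well prepared. Configurations are extended periodically to $\Z^d$.

Fix $c_0>0$. A \emph{barrier} is a function $b:\Z^d\to\Z$ such that, for some integer $j$ and all $x$,
\[
b_{x+e_1}-b_x=j,\qquad|k_1+j|\ge c_0N^{q-1},\qquad b_{x+e_i}-2b_x+b_{x-e_i}\ge-1\quad(i\ge2).
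\]
It \emph{touches} $h$ at $x$ if $h_x=b_x$ and $h_y\ge b_y$ for all $y\sim x$.

\begin{lem}\label{barrier}
There is $c>0$ such that, with probability tending to one, no atom jumps before time $T_N=\exp(cN^{2-q})$ from a site at which some barrier touches the current configuration.
\end{lem}

\begin{proof}
Let $\alpha(n)=W_1(n+1)-W_1(n)$, an increasing function. By \eqref{model},
\[
\log r_x=\sum_i\big[\alpha(k_i+h_x-h_{x-e_i}-1)-\alpha(k_i+h_{x+e_i}-h_x)\big].
\]
At a touching point the terms with $i\ge2$ are nonpositive. For large $N$, the term with $i=1$ is at most
\[
\alpha(k_1+j-1)-\alpha(k_1+j)\le-c'|k_1+j|^{p-2}\le-2cN^{2-q}
\]
for a suitable $c$. The expected number of jumps before $T_N$ from sites with so small a rate is at most $2dN^{d+q+2}T_Ne^{-2cN^{2-q}}$, which tends to zero.
\end{proof}

\subsection{Failure of the exponential equation}

\begin{thm}\label{thpin}
Let $p>2$ and $\beta>0$.
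\begin{enumerate}
\item[(i)] Let $d\ge1$ and $s_1\ne0$. With probability tending to one,
\begin{equation}\label{minp}
u^N(t,x)\ge\min_{a\in\R}u^0(x+ae_1)-CN^{q-2}\qquad\text{for all }x\in\T,\ t\le e^{cN^{2-q}}.
\end{equation}
If $u^0$ is independent of $x_1$, the surface is frozen: $\|u^N(t)-u^0\|_1\to0$ in probability, uniformly over these times.
\item[(ii)] Let $d\ge1$ and $s\in\mathcal O$. There is a strong solution $v$ such that, for $u^0=v(0)$ and every small $t>0$, $u^N(t)$ does not converge in probability to $v(t)$, even in the sense of distributions.
\item[(iii)] Let $k=0$ and $d\le2$. There is $u^0\in C^1(\T)$, with smooth chemical potential, such that for every $T>0$ no subsequence of $u^N$ converges in probability in $\mathbb D$ to a deterministic weak solution. If $d=1$, any limit in law is almost surely not a weak solution.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Take $c_0=|s_1|/2$. Fix $y\in\Z^d$ and let $M_y=\min_au^0(y/N+ae_1)$. Since $u^0$ is Lipschitz,
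\[
h^0_x\ge N^qM_y-1-CN^{q-1}\sum_{i\ge2}|x_i-y_i|\qquad(x\in\Z^d).
\]
For a large constant $C_1$, the barrier
\[
b_x=\lfloor N^qM_y-C_1N^{2q-2}\rfloor-\tfrac12\sum_{i\ge2}(x_i-y_i)(x_i-y_i+1)
\]
therefore lies below $h^0$. Heights change by one at a time, so the first violation of $h\ge b$ would be a jump from a touching point. On the event of Lemma \ref{barrier} we thus have $h_y(t)\ge b_y$ for all $y$ and all $t\le T_N$. This is \eqref{minp}. If $u^0$ is independent of $x_1$, then $u^N(t)\ge u^0-o(1)$, and conservation of mass gives convergence in $L^1$.

(ii) Take $u^0=\ep\sin^4(\pi x_1)$, with $\ep>0$ so small that $s+\nabla u^0\in\mathcal O$. The local existence result recalled in Section \ref{s3} applies for every $p$. The strong solution satisfies
\[
v(0,0)=0,\qquad v_t(0,0)=-24\pi^4\ep\,W_1''(s_1)<0 .
\]
For small $t>0$, $v(t)$ is negative on an open set. By (i), however, $u^N(t)\ge-o(1)$ with probability tending to one.

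(iii) Choose a smooth odd $1$-periodic function $S$ with $S>0$, $S'>0$, $S''=0$ and $S'''>0$ at the point $1/4$. Let $u^0(x)=U(x_1)$, where $W_1'(U')=S$. Since $U'$ is odd, $U$ is periodic. The chemical potential $\mu^0=-S'$ is smooth. Near $1/4$ the function $U$ is smooth and, for some $\kappa>0$,
\begin{equation}\label{signs}
U'\ge\kappa,\qquad U''\ge4\kappa,\qquad(e^{\mu^0})''<0 .
\end{equation}

Suppose a subsequence converges in law to $u$. Use a Skorokhod representation, and pass to a further subsequence on which the events of Lemmas \ref{apriori} and \ref{barrier}, with $c_0=\kappa/2$, hold eventually almost surely. Consider a realization in which $u$ is a weak solution. Since $p>d$, Morrey's inequality shows that $u$ is continuous and $u^N\to u$ uniformly on $[0,T]\times\T$. If $d=2$ and $u$ is deterministic, translation invariance of the law shows that $u$ is independent of $x_2$. In either case $u$ is a one-dimensional weak solution.

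\emph{Step 1. The limit does not descend near $1/4$.} Fix a small $\delta>0$. For $y\in\Z^d$ with $|y_1/N-1/4|\le\delta$, consider the barrier
\[
b_x=h^0_y-N+\lfloor N^{q-1}U'(y_1/N)\rfloor(x_1-y_1).
\]
On the slab $|x_1-y_1|\le\lfloor\delta N\rfloor$, \eqref{signs} gives $h^0_x-b_x\ge2\kappa N^{q-2}(x_1-y_1)^2$. Choose $t_0>0$ with $\|u(t)-u^0\|_\infty\le\kappa\delta^2$ for $t\le t_0$. For large $N$, the inequality $h\ge b$ holds up to time $t_0$ on the two faces of the slab. By Lemma \ref{barrier} it then holds inside. Evaluating at $y$ and passing to the limit,
\begin{equation}\label{nodesc}
u(t,x)\ge u^0(x)\qquad\text{for }|x_1-1/4|<\delta,\ t\le t_0 .
\end{equation}

\emph{Step 2. Every weak solution does descend.} Put $a(t)=1+\|(\sqrt{\rho(t)})'\|_2$. We claim that, as $t\to0$ through admissible times,
\begin{equation}\label{claim}
\|\rho(t)-e^{\mu^0}\|_\infty=o(1)\,a(t)^2 .
\end{equation}
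Let $t_n\to0$, and use the index $n$ for values at $t_n$. By \eqref{energy} and uniform convexity of $L^p$, $u(t_n)\to u^0$ in $W^{1,p}$. Hence $\mu_n=\log\rho_n-\nu_n\to\mu^0$ in distributions. The function $\rho_n$ is continuous and $\nu_n$ is supported on its zero set. Since $\mu_n$ has total mass zero, $\min\rho_n\le1$. So $\psi_n=\sqrt{\rho_n}/a_n$ is bounded in $H^1$. Along a subsequence it converges uniformly to some $\psi$, and $a_n$ converges in $[1,\infty]$.

On compact subsets of $\{\psi>0\}$ we eventually have $\mu_n=2\log a_n+2\log\psi_n$. If $a_n\to\infty$, this forces $\psi\equiv0$, which gives \eqref{claim} along the subsequence. Otherwise $\rho_n$ converges uniformly. Because $\log\rho_n\ge\mu_n$, the limit is at least $e^{\mu^0}>0$. Then $\nu_n=0$ eventually, and the limit equals $e^{\mu^0}$. This proves \eqref{claim}.

By \eqref{energy}, convexity of $G$, the equation and \eqref{claim},
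\[
4\int_0^t(a-1)^2\le-\int\mu^0(u(t)-u^0)=-\int_0^t\!\!\int\rho\,(\mu^0)''\le Ct+o(1)\int_0^ta^2 .
\]
Thus $\int_0^ta^2=O(t)$, and \eqref{claim} gives $t^{-1}\int_0^t\rho\to e^{\mu^0}$ uniformly. Therefore $(u(t)-u^0)/t\to(e^{\mu^0})''$ in distributions. This contradicts \eqref{signs} and \eqref{nodesc}.
\end{proof}

\end{document}
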